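# A short proof that isomorphism of dense linear orders is $\Sigma^1_1$-complete at weakly compact cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asperó, Hyttinen, Kulikov and Moreno proved that if $\kappa$ is $\Pi^1_2$-indescribable, then isomorphism of dense linear orders of size $\kappa$ is a $\Sigma^1_1$-complete equivalence relation. We give a short, self-contained proof that needs only weak compactness. An explicit ordered sum and a shift map on sequences replace their amalgamation construction and transfinite back-and-forth. The method also reduces equality modulo the nonstationary ideal to isomorphism of dense linear orders for every uncountable $\kappa=\kappa^{<\kappa}$.

## 1. Introduction

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, so $\kappa$ is regular. The spaces $\kappa^\kappa$ and $2^\kappa$ carry the bounded topology, in which a basic open set prescribes a proper initial segment.

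An equivalence relation on $X\in\{\kappa^\kappa,2^\kappa\}$ is $\Sigma^1_1$ if it is the projection of a closed subset of $X^2\times\kappa^\kappa$. It is *$\Sigma^1_1$-complete* if every $\Sigma^1_1$ equivalence relation is Borel reducible to it. A structure with universe $\kappa$ is coded by listing the truth values of its atomic formulas in a fixed order of type $\kappa$. This makes the isomorphism relation $\cong_{\mathrm{DLO}}$ of dense linear orders without endpoints (DLOs) a $\Sigma^1_1$ equivalence relation.

**Theorem A.** *If $\kappa$ is weakly compact, and in particular if $\kappa$ is $\Pi^1_2$-indescribable, then every $\Sigma^1_1$ equivalence relation on $\kappa^\kappa$ or $2^\kappa$ is continuously reducible to $\cong_{\mathrm{DLO}}$. Thus $\cong_{\mathrm{DLO}}$ is $\Sigma^1_1$-complete.*

### Previous results

Hyttinen and Kulikov [4] proved that $\cong_{\mathrm{DLO}}$ is $\Sigma^1_1$-complete if $V=L$ and $\kappa=\lambda^+$ with $\lambda$ regular. Their coding uses a saturated coloured order of size $\lambda$ and stores information at ordinals of the single cofinality $\lambda$.

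Asperó, Hyttinen, Kulikov and Moreno [1, Theorem 3.9] proved completeness for $\Pi^1_2$-indescribable $\kappa$, without assuming $V=L$. This is the theorem whose proof we simplify. Their argument has two parts:

1. Every $\Sigma^1_1$ equivalence relation reduces to equality modulo the nonstationary ideal on the regular cardinals below $\kappa$. Here $\Pi^1_2$-indescribability is used to reflect transitivity.
2. That relation reduces to $\cong_{\mathrm{DLO}}$. This is the long part. It introduces a class of orders with named cuts and a notion of strong extension, and proves amalgamation. It then builds the models by a bookkeeping recursion of length $\kappa$, and builds the isomorphisms by a transfinite back-and-forth.

Hyttinen, Kulikov and Moreno [5] later lowered the hypothesis to weak compactness, so completeness under that hypothesis is their result. As I recall their argument, it changes the first part by using Motto Ros's completeness theorem for embeddability [8], and quotes the second part from [1]. I know of no earlier simplification of the second part.

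### What is new

The main contribution is the proof.

- For the second part, we write down one order $D$ such that $A\times D\cong D$ for every order $A$ of size less than $\kappa$ with both endpoints. The models are then explicit sums of copies of $D$. There is no auxiliary class, amalgamation, bookkeeping or back-and-forth, and continuity is immediate.
- For the first part, we use the connected components of the local approximations to the relation. Transitivity then need not be reflected, so $\Pi^1_1$ reflection suffices and no earlier completeness theorem is needed.

Sections 2–4 contain the whole proof of Theorem A. Section 5, which is not needed for it, extends the second part to all $\kappa$ and all stationary sets.

The two-part plan and the labelling of local equivalence classes come from [4] and [1]. Coding stationary sets by cuts in long ordered sums is classical, and is used in both papers. The shift in Lemma 1 is an explicit instance of Lindenbaum's Schröder–Bernstein argument for linear orders. That argument and the order of eventually zero sequences both appear in Ervin [2, §§2.3 and 3.1]. Absorption for countable orders is studied by Ervin and Gu [3].

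### Conventions

Products of orders are lexicographic: $A\times B$ is obtained by replacing each point of $A$ with a copy of $B$. Thus $(\sum_i A_i)\times B\cong\sum_i(A_i\times B)$. The reverse of $A$ is $A^*$. Limit ordinals are nonzero.

We use weak compactness in its standard equivalent form, $\Pi^1_1$-indescribability [6, §6]: $\kappa$ is inaccessible, and every $\Pi^1_1$ sentence true in a structure $(V_\kappa,\in,P_1,\dots,P_n)$ is true in $(V_\alpha,\in,P_1\cap V_\alpha,\dots,P_n\cap V_\alpha)$ for some $\alpha<\kappa$. We may take $\alpha$ inaccessible and in any prescribed club $C$. To do so, add to the sentence the $\Pi^1_1$ assertion that the height of the structure is inaccessible and $C$ is unbounded.

## 2. An absorbing order

**Lemma 1.** *There is a DLO $D$ of size $\kappa$ such that $A\times D\cong D$ for every linear order $A$ of size less than $\kappa$ with a least and a greatest element.*

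*Proof.* Since $\kappa^{<\kappa}=\kappa$, we can list these orders, up to isomorphism, as $(A_i)_{i<\kappa}$. Put $M=\sum_{i<\kappa}A_i$, and let $0$ be its least element. Each $A_i$ is a closed interval $[a,b]$ of $M$.

Order $M^\omega$ lexicographically, and let $H\subseteq M^\omega$ consist of the sequences that are eventually $0$. Then $|H|=\kappa$.

Fix $a\in M$. The map $(m,h)\mapsto m^\frown h$ is an isomorphism from $[0,a]\times H$ onto
$$H_a=\{h\in H: h(0)\le a\}.$$
Cut $H$ at the constant sequence $\bar a=(a,a,\dots)\in M^\omega$:
$$H=U+W,\qquad U=\{h\in H:h<\bar a\},\qquad W=\{h\in H:h\ge\bar a\}.$$
We have $U\subseteq H_a$. An element of $H_a$ is $\ge\bar a$ exactly when it has the form $a^\frown h$ with $h\in W$. Hence
$$[0,a]\times H\;\cong\;H_a\;=\;U+\{a^\frown h:h\in W\}\;\cong\;U+W\;=\;H.$$

For $a\le b$ in $M$, applying this to $a$ and then to $b$ gives
$$
\begin{aligned}
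[a,b]\times H&\cong H+\big((a,b]\times H\big)\\
&\cong\big([0,a]\times H\big)+\big((a,b]\times H\big)\\
&\cong[0,b]\times H\;\cong\;H.
\end{aligned}
$$
So $A_i\times H\cong H$ for all $i$. Take $D=H\times\mathbb Q$. ∎

## 3. Coding a function modulo clubs

Let $R$ be the set of infinite regular cardinals below $\kappa$, and fix $D$ as in Lemma 1. For $f:\kappa\to R$ define
$$
L_f=\sum_{\alpha<\kappa}\big(B^f_\alpha\times D\big),
\qquad\text{where}\qquad
B^f_\alpha=
\begin{cases}
f(\alpha)^*&\text{if $\alpha$ is a limit ordinal},\\
1&\text{otherwise.}
\end{cases}
$$
Each summand is a DLO of size $\kappa$, and hence so is $L_f$.

**Lemma 2.** *$L_f\cong L_g$ if and only if $f$ and $g$ agree on a club.*

*Proof.* Suppose $f$ and $g$ agree on a club $C$. Enumerate $C\cup\{0\}$ increasingly as $(\gamma_i)_{i<\kappa}$. Since $C$ is closed, $\kappa$ is partitioned into the intervals
$$\{\gamma_i\}\quad(i\text{ zero or a limit})\qquad\text{and}\qquad(\gamma_i,\gamma_{i+1}]\quad(i<\kappa).$$
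It suffices to show that the parts of $L_f$ and $L_g$ indexed by each interval are isomorphic.

For an interval of the first kind, the two parts are equal. For $I=(\gamma_i,\gamma_{i+1}]$, consider $A=\sum_{\alpha\in I}B^f_\alpha$. It has size less than $\kappa$ by regularity. It has a least element because $B^f_{\gamma_i+1}$ is a single point. It has a greatest element because $B^f_{\gamma_{i+1}}$ does. By Lemma 1, the part of $L_f$ indexed by $I$ is isomorphic to $A\times D\cong D$. The same holds for $L_g$.

Conversely, let $\varphi:L_f\to L_g$ be an isomorphism. Write $L_f^{<\alpha}$ for the sum of the first $\alpha$ summands of $L_f$. For $\alpha<\kappa$ these sets form a continuous increasing chain of proper initial segments with union $L_f$, and likewise for $g$. So for each $\beta<\kappa$ we can choose $\beta'<\kappa$ with
$$\varphi[L_f^{<\beta}]\subseteq L_g^{<\beta'}\qquad\text{and}\qquad\varphi^{-1}[L_g^{<\beta}]\subseteq L_f^{<\beta'}.$$
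The limit ordinals $\alpha$ closed under $\beta\mapsto\beta'$ form a club. For such $\alpha$ we have $\varphi[L_f^{<\alpha}]=L_g^{<\alpha}$, and therefore
$$L_f\setminus L_f^{<\alpha}\;\cong\;L_g\setminus L_g^{<\alpha}.$$
The left side begins with $f(\alpha)^*\times D$, so its coinitiality is the infinite regular cardinal $f(\alpha)$. Likewise the right side has coinitiality $g(\alpha)$. Thus $f(\alpha)=g(\alpha)$. ∎

## 4. Reflection and the proof of Theorem A

In this section $\kappa$ is weakly compact. In particular it is inaccessible, so $|R|=\kappa$.

**Lemma 3.** *Let $E$ be a $\Sigma^1_1$ equivalence relation on $X\in\{\kappa^\kappa,2^\kappa\}$. There are functions $f_x:\kappa\to R$ for $x\in X$, with $f_x(\alpha)$ depending only on $x{\restriction}\alpha$, such that:*

*(a) if $x\mathrel Ey$, then $f_x$ and $f_y$ agree on a club;*

*(b) otherwise, $f_x(\alpha)\ne f_y(\alpha)$ for stationarily many inaccessible $\alpha$.*

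*Proof.* Let $E$ be the projection of a closed set $F\subseteq X^2\times\kappa^\kappa$. Then $F$ is also closed in $(\kappa^\kappa)^3$. Put
$$T=\{(x{\restriction}\beta,\,y{\restriction}\beta,\,w{\restriction}\beta):(x,y,w)\in F,\ \beta<\kappa\}\subseteq V_\kappa.$$

For $\alpha\le\kappa$, define an undirected graph $G_\alpha$ whose vertices are the functions $\alpha\to\kappa$. Put an edge between $s$ and $t$ whenever $s,t\in\alpha^\alpha$ and there is $w\in\alpha^\alpha$ such that
$$(s{\restriction}\beta,\,t{\restriction}\beta,\,w{\restriction}\beta)\in T\quad\text{for all }\beta<\alpha.$$
Since $F$ is closed, the edges of $G_\kappa$ are exactly the pairs in $E$.

For $\alpha<\kappa$, the graph $G_\alpha$ has at most $\kappa$ connected components. Label them with distinct elements of $R$, and let $f_x(\alpha)$ be the label of the component of $x{\restriction}\alpha$.

(a) Choose $w$ with $(x,y,w)\in F$. The ordinals $\alpha<\kappa$ closed under $x$, $y$ and $w$ form a club. For each of them, $w{\restriction}\alpha$ witnesses an edge between $x{\restriction}\alpha$ and $y{\restriction}\alpha$, so $f_x(\alpha)=f_y(\alpha)$.

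(b) Since $E$ is an equivalence relation, no finite path joins $x$ to $y$ in $G_\kappa$. That is, $(V_\kappa,\in,T,x,y)$ satisfies the following sentence.

> There are no $n<\omega$ and functions $z_0,\dots,z_n,w_0,\dots,w_{n-1}$ from the ordinals to the ordinals such that $z_0=x$, $z_n=y$, and for each $k<n$ one of the triples $(z_k,z_{k+1},w_k)$ and $(z_{k+1},z_k,w_k)$ has all its restrictions to ordinals in $T$.

A finite sequence of such functions is coded by a single subset of $V_\kappa$, and the conditions on it are first order. So the sentence is $\Pi^1_1$.

Given a club $C$, reflect the sentence to an inaccessible $\alpha\in C$ that is closed under $x$ and $y$. Then $x\cap V_\alpha=x{\restriction}\alpha$ and $y\cap V_\alpha=y{\restriction}\alpha$. By regularity of $\alpha$, every proper initial segment of a function in $\alpha^\alpha$ lies in $V_\alpha$. The reflected sentence therefore says that no finite path joins $x{\restriction}\alpha$ to $y{\restriction}\alpha$ in $G_\alpha$. Hence $f_x(\alpha)\ne f_y(\alpha)$. ∎

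**Proof of Theorem A.** By Lemmas 3 and 2,
$$x\mathrel Ey\iff f_x\text{ and }f_y\text{ agree on a club}\iff L_{f_x}\cong L_{f_y}.$$

It remains to code these orders continuously. For each possible summand $B\times D$, fix once and for all a copy with universe $\kappa$. Every $L_f$ then has universe $\kappa\times\kappa$, which we identify with $\kappa$ by a fixed bijection.

Whether $(\alpha,i)<(\beta,j)$ holds in $L_{f_x}$ is independent of $x$ if $\alpha\ne\beta$, and depends only on $x{\restriction}\alpha$ if $\alpha=\beta$. Since $\kappa$ is regular, each proper initial segment of the code of $L_{f_x}$ is determined by a proper initial segment of $x$. So the reduction is continuous. ∎

## 5. The coding at arbitrary $\kappa$

For stationary $S\subseteq\kappa$ and $f,g\in\kappa^\kappa$, write $f=_Sg$ if $\{\alpha\in S:f(\alpha)\ne g(\alpha)\}$ is nonstationary. This relation is called $E^{\kappa,\kappa}_S$ in [1].

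The earlier reductions of such relations to $\cong_{\mathrm{DLO}}$ that I know of treat either the regular cardinals [1], or a single cofinality under further assumptions on $\kappa$ [4, 7]. I have not found the following statement in the literature.

**Theorem B.** *For every uncountable $\kappa=\kappa^{<\kappa}$ and every stationary $S\subseteq\kappa$, the relation $=_S$ is continuously reducible to $\cong_{\mathrm{DLO}}$.*

*Proof.* Setting all values outside $S$ to $0$ continuously reduces $=_S$ to agreement on a club, so assume $S=\kappa$. There may be fewer than $\kappa$ regular cardinals below $\kappa$, so we replace the reversed cardinals of Section 3 with other orders $J_i$.

By Solovay's splitting theorem, fix pairwise disjoint stationary sets $S_i$ $(i<\kappa)$ of limit ordinals below $\kappa$. Put
$$
J_i=\Big(\sum_{\alpha<\kappa}N^i_\alpha\Big)^*,
\qquad\text{where}\qquad
N^i_\alpha=
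\begin{cases}
1&\text{if }\alpha=0,\\
\kappa^*&\text{if }\alpha\in S_i,\\
\omega^*&\text{otherwise.}
\end{cases}
$$
Each $J_i$ has size $\kappa$ and a greatest element.

*Claim. If $i\neq j$ and $D$ is any nonempty linear order, then no nonempty initial segment of $J_i\times D$ is isomorphic to an initial segment of $J_j\times D$.*

Otherwise, reversing the orders gives an isomorphism between nonempty final segments of $\sum_\beta(N^i_\beta\times D^*)$ and $\sum_\beta(N^j_\beta\times D^*)$. These final segments contain all summands of sufficiently large index. By the closure argument of Lemma 2, for club many $\alpha$ the isomorphism maps $\sum_{\beta\ge\alpha}(N^i_\beta\times D^*)$ onto $\sum_{\beta\ge\alpha}(N^j_\beta\times D^*)$. Choose such an $\alpha$ in $S_i$. The first order has coinitiality $\kappa$ and the second has coinitiality $\omega$. This contradiction proves the claim.

For $f\in\kappa^\kappa$, let $B^f_\alpha=J_{f(\alpha)}$ if $\alpha$ is a limit, and $B^f_\alpha=1$ otherwise. There are at most $\kappa^{<\kappa}=\kappa$ orders of the form
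$$\sum_{\gamma<\alpha\le\delta}B^f_\alpha\qquad(\gamma<\delta<\kappa,\ f\in\kappa^\kappa).$$
Each has size at most $\kappa$ and both endpoints. The proof of Lemma 1 applies unchanged with these orders as the list $(A_i)_{i<\kappa}$. It gives a DLO $D$ of size $\kappa$ with $A\times D\cong D$ for each of them. Put $L_f=\sum_{\alpha<\kappa}(B^f_\alpha\times D)$.

If $f$ and $g$ agree on a club, the partition used in Lemma 2 gives $L_f\cong L_g$. Conversely, if $L_f\cong L_g$, then as in Lemma 2 we have $L_f\setminus L_f^{<\alpha}\cong L_g\setminus L_g^{<\alpha}$ for club many limit $\alpha$. These orders begin with $J_{f(\alpha)}\times D$ and $J_{g(\alpha)}\times D$ respectively. Any two initial segments of a linear order are comparable under inclusion, so the claim gives $f(\alpha)=g(\alpha)$.

Continuity follows as in the proof of Theorem A, since the $\alpha$-th summand has size $\kappa$ and depends only on $f(\alpha)$. ∎

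Consequently, $\cong_{\mathrm{DLO}}$ is $\Sigma^1_1$-complete whenever some relation $=_S$ is.
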